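# The Three Bandwidth Classes of Timed Automata: A Proof by Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bandwidth of a timed language measures how much information its words carry per time unit when dates are read with precision $\varepsilon$. Asarin, Degorre, Dima and Jacobo Inclán proved that the bandwidth of a timed automaton is $O(1)$, $\Theta(\log\frac1\varepsilon)$ or $\Theta(\frac1\varepsilon)$, and that recognizing each class is PSPACE-complete.

We give a short elementary proof of this theorem. It applies directly to nondeterministic automata and also recovers the two original structural criteria. The main tool is the fact that a run with dates in $\frac1N\mathbb Z$ is the mean of $N$ integer roundings of itself. Erasing cycles in a finite graph then does the work previously done by orbit monoids, Lyapunov functions and factorization forests.

## 1 Introduction

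Counting problems for finite automata often have only a few possible growth regimes. The number of words of a given length in a regular language grows polynomially or exponentially [7]. The number of accepting runs on a word is bounded, polynomial or exponential, and small patterns in the automaton determine which case occurs [13].

For timed languages, a natural quantity of this kind is the bandwidth [9], the information per time unit available to an observer with finite precision. Asarin, Degorre, Dima and Jacobo Inclán [3] showed that timed automata fall into exactly three bandwidth classes, called meager, normal and obese. They later computed the bandwidth of meager automata [4] and its leading term for obese ones [5].

The only proof of the classification that we know is the one in [3], and most of it is devoted to two upper bounds. It puts the automaton in region-split form and builds two monoids of decorated orbit graphs. It then combines Puri's description of reachability [11], a structure theory of Zeno orbits, families of Lyapunov functions, a continuity estimate for difference bound matrices, and three applications of Simon's factorization forest theorem.

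Our proof uses a single finite graph, whose walks are the integer runs of the automaton. A run observed with precision $1/N$ is the mean of $N$ such walks, and each walk consists of boundedly many cycles joined by single edges. Since the bandwidth is a limit in which the duration grows while $N$ stays fixed, the $O(N)$ joining edges are negligible. Each upper bound then follows from a short count (Lemma 7 and Proposition 11).

These two counts are the new part of the paper. Rounding at a threshold is the digitization of Henzinger, Manna and Pnueli [8]. Our graph is a variant of the corner-point abstraction [6], and convex combinations of integer runs appear in [6, 11]. The two patterns we look for are those of [3], written in the style of the ambiguity criteria of Weber and Seidl [13]. The lower bounds and the hardness reduction adapt the constructions of [3]. The only results we use without proof are two classical facts of Alur and Dill [1] and Savitch's theorem that NPSPACE = PSPACE [12].

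Section 2 reduces the problem to counting and introduces the graph. Sections 3 and 4 establish the two gaps. Section 5 derives the classification and the criteria of [3].

## 2 Background and Problem Statement

### 2.1 Bandwidth and the three classes

A *timed word* over a finite alphabet $\Sigma$ is a sequence $(a_1,t_1)\dots(a_n,t_n)$ with *dates* $0=t_0\le t_1\le\dots\le t_n$. Its *delays* are the numbers $t_i-t_{i-1}$, its *duration* is $t_n$, and its *trace* is the set of its events $(a_i,t_i)$.

We use the pseudo-distance of [2]. Two words are within distance $\varepsilon$ if, for each event of either word, the other word has an event with the same letter at most $\varepsilon$ away. This depends only on their traces.

For a timed language $L$, let $L_T$ be the set of its words of duration at most $T$. Let $\mathcal H_\varepsilon(L_T)$ be the logarithm of the least size of a set of timed words that comes within $\varepsilon$ of every word of $L_T$. Logarithms are binary, and $\log 0$ is read as $0$.

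**Definition 1** ([9, 3]). The *bandwidth* of $L$ is
$$\mathcal{BH}_\varepsilon(L)=\limsup_{T\to\infty}\mathcal H_\varepsilon(L_T)/T .$$
The language is *meager*, *normal* or *obese* if, as $\varepsilon\to0$, its bandwidth is respectively $O(1)$, $\Theta(\log\frac1\varepsilon)$ or $\Theta(\frac1\varepsilon)$.

Using $\varepsilon$-capacity in place of $\varepsilon$-entropy gives the same classes [10, 3].

### 2.2 Timed automata

We use the model of [3], without requiring determinism. A timed automaton has finite sets $Q$ of locations, $X$ of clocks and $\Delta$ of transitions. A *constraint* is a conjunction of inequalities $x_c\sim b$ with $c\in X$, $b\in\mathbb N$ and ${\sim}\in\{<,\le,\ge,>\}$, so it defines a box. A transition has a source, a target, a letter, a constraint called its guard, and a set of clocks to reset. Each location $q$ has an initial constraint $I(q)$ and a final constraint $F(q)$, which may be unsatisfiable. We write $x[Z]$ for the vector $x$ with the coordinates in $Z$ set to $0$.

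Consider a path $q_0\xrightarrow{\delta_1}\cdots\xrightarrow{\delta_n}q_n$, where $\delta_i$ has guard $\mathfrak g_i$ and resets $\mathfrak r_i$. A *run* along it is a vector $\rho=(x_0,t_1,\dots,t_n)$, with $x_0\in\mathbb R_{\ge0}^X$ and $0=t_0\le t_1\le\dots\le t_n$, such that the clock vectors
$$y_i=x_{i-1}+(t_i-t_{i-1}),\qquad x_i=y_i[\mathfrak r_i]$$
satisfy
$$x_0\models I(q_0),\qquad y_i\models\mathfrak g_i\quad(1\le i\le n),\qquad x_n\models F(q_n).\tag{1}$$
Thus all our runs are accepting, and their timed words form the language $L$ of the automaton. A path is *feasible* if it has a run.

The model of [3] also imposes starting constraints $x_i\models S(q_i)$. We absorb these into $I$ and the guards, since a constraint on $y_i[\mathfrak r_i]$ is either impossible or a constraint on $y_i$. Let $m=\#X$, and let $M$ be the largest constant of the automaton.

We need two results of Alur and Dill [1].

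* **Regions.** There is a finite automaton $\mathcal R$ over $\Delta$, whose states are pairs of a location and a clock region, and whose accepting walks project onto exactly the feasible paths. Its states have polynomial size. Its edges, initial states and final states can be recognized in polynomial space.
* **Reachability.** It is PSPACE-hard to decide whether a location $q$ can be reached from a location $p$ with all clocks initially $0$.

### 2.3 Rounding

A *weak run* consists of a **feasible** path and a vector $\rho$ that satisfies (1) with all inequalities made non-strict. We call these relaxed constraints *closed*.

**Lemma 2.** Fix a feasible path.

1. Its weak runs form a convex set, in which its runs are dense.
2. Let $f:\mathbb R\to\mathbb R$ be nondecreasing, with $f(0)=0$ and $f(t+1)=f(t)+1$. If $\rho$ is a weak run, then so is $f(\rho)=(-f(-x_0),f(t_1),\dots,f(t_n))$.

*Proof.* All the conditions are linear inequalities in $\rho$, which gives convexity. If $\rho$ is a weak run and $\rho'$ is a run, then $(1-\lambda)\rho+\lambda\rho'$ is a run for $0<\lambda\le1$, which gives density.

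Every value of a clock $c$ in $\rho$ has the form $t_i-s$. Here $s$ is the date of the last reset of $c$, or $s=-(x_0)_c$ if there was none. In $f(\rho)$ this value becomes $f(t_i)-f(s)$. For an integer $b$, the inequality $t_i\le s+b$ implies $f(t_i)\le f(s)+b$, and likewise for $\ge$. ∎

From now on, $N$ and $T$ are positive integers. An *$N$-run* is a weak run whose coordinates lie in $\frac1N\mathbb Z$. Let $W_N(T)$ be the number of traces of $N$-runs of duration at most $T$, and put
$$b_N=\limsup_{T\to\infty}\frac{\log W_N(T)}{T}.$$

**Lemma 3.** We have $\mathcal{BH}_{1/N}(L)\le b_N\le\mathcal{BH}_{1/(3N)}(L)$. Consequently $L$ is meager, normal or obese when $b_N$ is respectively $O(1)$, $\Theta(\log N)$ or $\Theta(N)$.

*Proof.* The map $t\mapsto\lfloor Nt\rfloor/N$ turns a run into an $N$-run and lowers each date by less than $1/N$. Hence $\mathcal H_{1/N}(L_T)\le\log W_N(T)$.

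The words of $N$-runs with different traces are at distance at least $1/N$. By density, $L_{T+1}$ therefore contains $W_N(T)$ words at pairwise distances greater than $2/(3N)$. No word is within $1/(3N)$ of two of them, so $\log W_N(T)\le\mathcal H_{1/(3N)}(L_{T+1})$.

Both claims follow, since $\mathcal H_\varepsilon(L_T)$ is monotone in the time bound and in $\varepsilon$. ∎

For $0\le j<N$, let $f_j(t)=\lfloor t+j/N\rfloor$. The *digitizations* of an $N$-run $\rho$ are the $1$-runs $f_j(\rho)$. If $\rho$ has duration at most $T$, so do they. They determine the dates of $\rho$ through Hermite's identity:
$$t=\frac1N\sum_{j=0}^{N-1}f_j(t)\qquad\text{for }t\in\tfrac1N\mathbb Z.\tag{2}$$
Indeed, if $t=k+l/N$ with $k\in\mathbb Z$ and $0\le l<N$, then $l$ terms of the sum equal $k+1$ and the others equal $k$.

### 2.4 The graph of integer runs

For $u\in\mathbb N^X$, let $\hat u$ be $u$ with every coordinate capped at $M+1$. No constraint distinguishes $u$ from $\hat u$, even after further delays and resets.

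**Definition 4.** The graph $G$ has nodes $(r,u)$, where $r$ is a state of $\mathcal R$ and $u\in\{0,\dots,M+1\}^X$. For a transition $\delta$ with reset set $\mathfrak r$ and a delay $d\in\mathbb N$, it has an edge
$$(r,u)\xrightarrow{\ \delta,\,d\ }(r',\hat v),\qquad v=(u+d)[\mathfrak r],$$
whenever $r\xrightarrow{\delta}r'$ in $\mathcal R$ and $u+d$ satisfies the closed guard of $\delta$. A node is initial (final) if $r$ is initial (final) and $u$ satisfies the closed initial (final) constraint of its location. We delete all nodes that lie on no accepting walk.

By construction, the accepting walks of $G$ give exactly the paths and delays of the $1$-runs. Let $K$ be the number of nodes. A walk *reads* its sequence of transitions, and its dates are the partial sums of its delays. A *cycle* is any closed walk, possibly empty.

Every walk can be written as
$$\gamma_1e_1\gamma_2\cdots e_{k-1}\gamma_k,\qquad k\le K,\tag{3}$$
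where the $\gamma_i$ are cycles and the $e_i$ are single edges, called its *bridges*. To obtain this form, let $\gamma_1$ end at the last visit to the first node, let $e_1$ be the next edge, and repeat. The cycles are then based at distinct nodes.

Both lower bounds will come from the following observation.

**Lemma 5.** Take a family of cycles at one node, all reading the same sequence and all of duration $D>0$. An *average* is the mean of the date vectors of $N$ members, with repetition allowed. If the averages have at least $\nu$ different sets of positive dates, then $b_N\ge(\log\nu)/D$.

*Proof.* Fix an accepting walk $\sigma\sigma'$ such that $\sigma$ ends at the given node, at some date $\tau$. Choose any $\ell$ averages, the $i$-th being the mean of $\gamma_{i,1},\dots,\gamma_{i,N}$. The $N$ walks $\sigma\gamma_{1,j}\cdots\gamma_{\ell,j}\sigma'$ give $1$-runs along one path. By convexity their mean is an $N$-run, of duration $\ell D+O(1)$.

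The dates of this run in $(\tau+(i-1)D,\ \tau+iD]$ are the positive dates of the $i$-th average, shifted by $\tau+(i-1)D$. So we obtain at least $\nu^\ell$ traces. ∎

## 3 Separating Obese Automata from the Others

### 3.1 The ladder pattern

**Definition 6.** A *ladder* in $G$ consists of two nodes $g,h$, possibly equal, a sequence of transitions $\alpha$, and

* a cycle at $g$ and a cycle at $h$, both reading $\alpha$ in duration $0$;
* a walk from $g$ to $h$, called the *crossing*, reading $\alpha$ in positive duration;
* an arbitrary walk from $h$ back to $g$.

For example, take one location with a loop guarded by $x<1$. Under the closed guard, the loop can be taken instantly at $x=0$, instantly at $x=1$, or in one time unit from $x=0$ to $x=1$. A second loop that resets $x$ supplies the way back and completes a ladder.

### 3.2 Ladder ⇔ obesity

For the upper bound, we show that a run with many distinct dates produces a ladder.

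**Lemma 7.** If $G$ has no ladder, there is a constant $C$, depending only on the automaton, such that every $N$-run of duration at most $T$ has at most $C(T+N)$ distinct dates.

*Proof.* Let $\rho$ be such a run, and fix an accepting walk $r_0\dots r_n$ of $\mathcal R$ for its path. This turns the $N$ digitizations of $\rho$ into accepting walks of $G$. Call step $i$ *quiet* if it is a bridge in none of these walks and
$$\lfloor t_{i-1}\rfloor=\lfloor t_i\rfloor,\qquad\lfloor x_{i-1}\rfloor=\lfloor y_i\rfloor=\lfloor x_i\rfloor .$$

The moments at which a given clock grows to a positive integer value are at least one time unit apart. So its integer part increases at most $T$ times. It drops at most $T+1$ times, because every drop is to $0$. The number of steps that are not quiet is therefore at most
$$NK+T+m(2T+1).$$
It now suffices to show that a block of consecutive quiet steps has at most $\#\mathcal R$ positive delays, where $\#\mathcal R$ is the number of states of $\mathcal R$.

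Suppose not. Then the block contains steps $i<l$ with positive delays and $r_{i-1}=r_{l-1}=r$. Let $\alpha=\delta_i\dots\delta_{l-1}$, let $Z$ be the set of clocks reset by $\alpha$, and put
$$u=\lfloor x_{i-1}\rfloor,\qquad v=(u+1)[Z].$$
All clock vectors in the block have integer part $u$. Hence $u$ vanishes on $Z$, and $u\le v$. We build a ladder with $g=(r,\hat u)$ and $h=(r,\hat v)$.

*The crossing and the way back.* Choose $j$ such that $t_i+j/N$ is an integer. Then $f_j(t_i)-f_j(s)=\lceil t_i-s\rceil$ for every real $s$. Since
$$t_{i-1}<t_i\le t_{l-1}<t_{i-1}+1,$$
the digitization $f_j(\rho)$ reads $\alpha$ with delays $1,0,\dots,0$. It tests the guard of $\delta_i$ on $\lceil y_i\rceil$, which equals $u+1$ because $u\le x_{i-1}<y_i<u+1$ in every coordinate. So it starts $\alpha$ with clock vector $u$ and finishes it with $v$. This is a crossing from $g$ to $h$. It contains no bridge, so it lies inside a cycle, and $h$ leads back to $g$.

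*The two cycles of duration $0$.* For $i\le k<l$, the closed guard of $\delta_k$ holds at $y_k$, hence at $\lfloor y_k\rfloor=u$. It also holds at the vector tested by $f_j(\rho)$, which is $(u+1)[Z']$ for some $Z'\subseteq Z$. The guard is a box and $u\le v\le(u+1)[Z']$, so it holds at $v$ too. The resets of $\alpha$ change neither $u$ nor $v$. Thus $\alpha$ can be read in duration $0$ from $g$ to $g$ and from $h$ to $h$.

This is a ladder, contrary to the hypothesis. ∎

**Proposition 8.** If $G$ has no ladder, then $b_N=O(\log N)$.

*Proof.* Encode a trace as follows. For $k=0,\dots,T$, list the letter and the fractional part of each event in $[k,k+1)$, then write a separator. This uses an alphabet of $N\#\Sigma+1$ symbols. By Lemma 7, the code has length at most $T+1+C(T+N)\#\Sigma$. Hence $b_N\le(1+C\#\Sigma)\log(N\#\Sigma+2)$. ∎

**Proposition 9.** If $G$ has a ladder, then $b_N=\Theta(N)$.

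*Proof.* A trace is a subset of a set of size $(NT+1)\#\Sigma$, so $b_N\le N\#\Sigma$ for every automaton.

Suppose the crossing has duration $d$ and contains $p\ge1$ positive delays. For $1\le j\le N$, let $\gamma_j$ loop $j-1$ times at $g$, cross to $h$, loop $N-j$ times at $h$, and return to $g$. These cycles all read $\alpha^N$ followed by the same return sequence. Their common duration $D$ does not depend on $N$.

In an average that uses $\gamma_j$ exactly $n_j$ times, the $j$-th copy of $\alpha$ has the delays of the crossing multiplied by $n_j/N$. For each $i\le N/2$, choose $(n_{2i-1},n_{2i})$ to be either $(1,1)$ or $(2,0)$. If $N$ is odd, put $n_N=1$. The interval $\big(2(i-1)d/N,\ 2id/N\big]$ then contains $2p$ distinct dates under the first choice and $p$ under the second. So Lemma 5 applies with $\nu=2^{\lfloor N/2\rfloor}$, and $b_N\ge\lfloor N/2\rfloor/D$. ∎

## 4 Separating Meager Automata from the Others

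### 4.1 The fork pattern

**Definition 10.** A *fork* in $G$ is a pair of cycles at the same node that read the same transitions with different sequences of delays.

Every ladder yields a fork: take $\gamma_1$ and $\gamma_2$ in the preceding proof, with $N=2$.

The converse fails. Let $\mathcal A_0$ have one location, which is initial with $x=0$ and final, and one loop that has guard $x\ge1$ and resets $x$. Its graph is a single node with loops of delays $1,2,\dots$. It has a fork and no ladder.

### 4.2 No fork ⇔ meagerness

**Proposition 11.** If $G$ has no fork, then $b_N=O(1)$.

*Proof.* For each trace counted by $W_N(T)$, choose an $N$-run with that trace and with as few steps as possible. We count first the paths of these runs, then their dates.

*Paths.* Take a chosen run and an accepting walk $r_0r_1\dots$ of $\mathcal R$ for its path. Let $A_i$ be the set of letters read at date $t_i$ up to and including step $i$. Suppose that steps $i<l$ have the same date and $(r_i,x_i,A_i)=(r_l,x_l,A_l)$. Deleting steps $i+1,\dots,l$ leaves a path that $\mathcal R$ still accepts, and an $N$-run along it with the same trace. This contradicts minimality.

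At a fixed date the clock vector changes only by resets, so it takes at most $2^m$ values. Hence each date carries at most $\#\mathcal R\cdot2^{m+\#\Sigma}$ steps. Since $G$ has no ladder, Lemma 7 bounds the length of the run by $n=C'(T+N)$, for an integer $C'$ depending only on the automaton. At most $\#Q\,(\#\Delta+1)^n$ paths occur.

*Dates.* Fix one of these paths and consider a $1$-run along it of duration at most $T$. Decompose a corresponding walk of $G$ as in (3). For each cycle, record the node, the position in the path and the date at which it starts.

The positions determine which transitions each cycle reads. Since there is no fork, these transitions and the node determine the delays of the cycle. Each bridge occurs at the starting date of the next cycle. So the record determines all dates of the $1$-run, and there are at most
$$P=\big(1+K(n+1)(T+1)\big)^K$$
records.

By (2), the dates of an $N$-run are determined by those of its $N$ digitizations. Therefore
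$$W_N(T)\le\#Q\,(\#\Delta+1)^{C'(T+N)}\,P^N .$$
For fixed $N$, the factor $P^N$ is polynomial in $T$. It follows that $b_N\le C'\log(\#\Delta+1)$ for every $N$. ∎

**Proposition 12.** If $G$ has a fork, then $b_N=\Omega(\log N)$.

*Proof.* Let $\gamma,\gamma'$ be a fork. The cycles $\gamma\gamma'$ and $\gamma'\gamma$ read the same sequence and have the same duration $D>0$. Their date vectors $z,z'$ are distinct and integral. Put $E=\|z'-z\|_\infty$.

For each integer $j$ with $0\le j\le N/(2E)$, consider the average $z+\frac jN(z'-z)$. The largest distance from one of its dates to $\mathbb Z$ is exactly $jE/N$. These averages therefore have different sets of positive dates, and Lemma 5 gives $b_N\ge\frac1D\log\frac N{2E}$. ∎

## 5 Putting the Bounds Together: Classification

### 5.1 The three classes and their complexity

**Theorem 13.** The language of a timed automaton, deterministic or not, is

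* meager if $G$ has no fork;
* normal if $G$ has a fork but no ladder;
* obese if $G$ has a ladder.

Membership in each of the three classes is PSPACE-complete, and is PSPACE-hard already for deterministic automata.

*Proof.* The classification follows from Lemma 3 and Propositions 8, 9, 11 and 12.

*Membership in PSPACE.* Nodes of $G$ have polynomial size. All delays greater than $M$ have the same effect, so a fork or ladder, if one exists, exists with delays at most $M+2$.

To find one, guess its one or two nodes, and check by reachability that they lie on accepting walks. Then guess the two or three walks that read the same sequence, simultaneously and one transition at a time. Store only the current nodes and one bit. For a fork, the bit records that two delays have differed. For a ladder, it records that the crossing has had a positive delay, and the way back is one more reachability test. By Savitch's theorem, both patterns can be detected in deterministic polynomial space.

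*Hardness.* We follow the reduction of [3]. Take an instance $(\mathcal A,p,q)$ of reachability, with at least one clock $x$. In the two automata below, every transition gets its own letter and all clocks start at $0$, so both are deterministic.

Let $\mathcal B$ be $\mathcal A$ with initial location $p$, a new location $q_f$ that is the only final one, and unguarded transitions $q\to q_f$ and $q_f\to q_f$. If $q$ is unreachable, the language is empty and hence meager. If $q$ is reachable, a fixed $1$-run to $q_f$ can be extended by any finite set of later dates in $\frac1N\mathbb Z$. Then $b_N\ge N$, and $\mathcal B$ is obese.

Let $\mathcal C$ be $\mathcal B$ with one more location, which is final and replaces $p$ as the initial location. It carries the loop of $\mathcal A_0$ and an unguarded transition to $p$ that resets all clocks. If $q$ is reachable, $\mathcal C$ is obese as before. Otherwise its language is that of $\mathcal A_0$, which is normal.

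As PSPACE is closed under complement, all three problems are PSPACE-hard. ∎

### 5.2 Comparing with the orbit criteria

We finally recover the structural criteria of [3]. They are stated for *region-split* automata. Such an automaton is deterministic, and each location $q$ has a bounded region $S(q)$ as its starting constraint. The initial state satisfies this constraint, every state in $\{q\}\times S(q)$ lies on a run, and every transition from $q$ to $q'$ maps $S(q)$ onto $S(q')$. So the constraints $S$ can be dropped without changing the runs, and the reachable part of $\mathcal R$ is the graph of locations.

The *corners* of $S(q)$ are the integer points of its closure. For a cyclic path $\pi$ at $q$ and corners $u,v$, let $L_{\bar\pi}(u,v)$ be the set of timed words that lead from $u$ to $v$ along $\pi$ under the closed guards. When this set is nonempty, the pair $(u,v)$ is called

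* *wide* if the set has more than one word;
* *instant* if it consists of one word of duration $0$;
* *slow* if all its words have duration at least $1$;
* *fast* if it is neither instant nor slow.

The automaton is *structurally meager* if no cyclic path has a wide pair $(u,u)$. It is *structurally obese* if some cyclic path has one of the following:

* **Type I:** a fast pair $(u,u)$;
* **Type II:** instant pairs $(u,u)$ and $(v,v)$ and a slow pair $(u,v)$, where $L_{\bar\pi'}(v,u)\neq\emptyset$ for some cyclic path $\pi'$ at the same location.

**Corollary 14.** A region-split automaton is meager if and only if it is structurally meager, and obese if and only if it is structurally obese.

*Proof.* We use the roundings $t\mapsto\lfloor t+\theta\rfloor$ with $0\le\theta<1$.

The nodes of $G$ are exactly the pairs $(q,u)$ with $u$ a corner of $S(q)$. Indeed, by density, a $1$-run can enter $q$ only at a corner. Conversely, if a run enters $q$ with clock vector $x$, its roundings enter $q$ with the vectors $\lceil x-\varphi\rceil$, $0\le\varphi<1$. These are all the corners of the region of $x$.

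Rounding preserves integer clock values. So it maps $L_{\bar\pi}(u,v)$ to its words with integer dates, which correspond to the walks from $(q,u)$ to $(q,v)$ that read $\pi$. Two distinct words remain distinct for some $\theta$. Hence a wide pair $(u,u)$ exists exactly when $G$ has a fork.

A positive duration remains positive for some $\theta$, and a duration below $1$ becomes $0$ for $\theta=0$. So a pair is fast exactly when it has both a walk of duration $0$ and a walk of positive duration. It follows that Types I and II both give ladders.

Conversely, take a ladder with $g=(q,u)$ and $h=(q,v)$. If $(u,u)$ or $(v,v)$ is fast for $\alpha$, we have Type I. Otherwise both are instant, which forces $u\ne v$. The unique walk of duration $0$ from $g$ that reads $\alpha$ ends in $g$, so $(u,v)$ is slow. This is Type II.

Theorem 13 now gives both equivalences. ∎

## 6 Conclusion

The bandwidth class of a timed automaton is determined by two patterns in its graph of integer runs. Without a ladder, a run of duration $T$ has $O(T+N)$ distinct dates at precision $1/N$. Without a fork, the choice of these dates along a given path contributes only a factor polynomial in $T$. The argument does not give sharp constants. It would be interesting to know whether counting tuples of digitizations more carefully yields the coefficient of $\log\frac1\varepsilon$ for normal automata, a question left open in [5].
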